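\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ce}{C^*_{\mathrm{e}}}

\begin{document}

\title[$C^*$-envelopes and homogeneous spaces]{$C^*$-envelopes of crossed products\\ by coactions of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The paths in a directed graph $E$ span a non-self-adjoint subalgebra of $C^*(E)$, called the tensor algebra of $E$. The graph algebra is the \emph{$C^*$-envelope} of this subalgebra, that is, the smallest $C^*$-algebra which a completely isometric copy of it can generate. Cuntz-Pimsner algebras, higher-rank graph algebras and the $C^*$-algebras of product systems are $C^*$-envelopes in the same way \cite{kk,bbd,seh}. One can therefore ask whether a given theorem about graph algebras is true for all $C^*$-envelopes.

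Here we answer this question for a theorem of Deicke, Pask and Raeburn \cite[Theorem~3.2]{dpr}. For a connected covering $p:F\to E$, with $G=\pi_1(E)$ and $H=p_*\pi_1(F)$, they found a normal coaction $\delta$ of $G$ on $C^*(E)$ such that $C^*(F)$ is the crossed product of $C^*(E)$ by $G/H$. Their crossed product,
\begin{equation}\label{defcp}
\A\times_{\delta,r}(G/H):=\overline{\operatorname{span}}\{j(a)j_G(f):a\in\A,\ f\in C_0(G/H)\},
\end{equation}
also makes sense for non-self-adjoint algebras $\A$, and it converts the tensor algebra of $E$ into that of $F$. Writing $\Ce$ for the $C^*$-envelope, we can thus read their theorem as an instance of
\begin{equation}\label{goal}
\Ce\big(\A\times_{\delta,r}(G/H)\big)\cong\Ce(\A)\times_{\delta,r}(G/H).
\end{equation}
We prove that (\ref{goal}) holds for every operator algebra $\A$, every normal coaction of a locally compact group $G$, and every closed subgroup $H$ (Theorem~\ref{main}). The existence of the coaction on $\Ce(\A)$ is part of the conclusion, and $\A$ need not have an approximate identity. The one hypothesis, normality, is automatic when $G$ is amenable and cannot be dropped for any other group.

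Several special cases are known. Pask, Quigg and Raeburn extended the covering theorem to row-finite $k$-graphs with no sources \cite{pqr}. For trivial $H$ there are versions for topological graphs \cite{kq}, topological quivers \cite{hall} and finitely aligned categories \cite{bkq}, and, under hypotheses on Katsura's ideal, for Cuntz-Pimsner algebras \cite{kqr,kim}. Closest to our work is that of Brix, Bruce and Dor-On \cite{bbd}. They proved that a normal coaction extends to $\Ce(\A)$ when $G$ is discrete and $\A$ has a self-adjoint contractive approximate identity.

As in \cite{bbd}, we use duality to pass from coactions to actions. We then need to know that
\begin{equation}\label{KR}
\Ce(\B\times_{\alpha,r}G)\cong\Ce(\B)\times_{\alpha,r}G
\end{equation}
for every action $\alpha$ on an operator algebra $\B$. This is a problem of Katsoulis and Ramsey \cite{kr}. It has been solved for abelian groups \cite{kr}, for discrete groups \cite{kat}, for hyperrigid algebras \cite{kr2}, and, by Dor-On and Thompson, whenever $\Ce(\B)$ has a faithful covariant representation with the unique extension property \cite{dt}. For tensor algebras it is the reduced Hao-Ng isomorphism, established in \cite{dt,ms,par}. The general case is recorded as open in \cite{dt,par}. The obstacle is that regular representations are direct integrals, and direct integrals can destroy the unique extension property \cite{bd}. We prove (\ref{KR}) in general in Theorem~\ref{actions}.

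The new ingredient is in Section~\ref{sec-cp}, where we show how to correct a completely positive map which agrees with a regular representation on an invariant subspace. In Section~\ref{sec-main} we deduce (\ref{KR}) and (\ref{goal}). The last two sections contain applications. Theorem~\ref{ps} gives the isomorphism for product systems, with no hypothesis on Katsura's ideal. Theorem~\ref{skew} and its corollary give it for skew products of topological $k$-graphs and for connected coverings of arbitrary $k$-graphs.

\section{Regular representations and completely positive maps}\label{sec-cp}

Let $G$ be a locally compact group with modular function $\Delta$. We use left Haar measure, and write $|E|$ for the measure of a set $E$. The left and right regular representations on $L^2(G)$ are $\lambda$ and $\rho$, and $M$ is the representation of $C_b(G)$ by multiplication. We first construct a function of many variables which is concentrated near the identity, but whose partial integrals are large in total.

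\begin{lem}\label{words}
Let $O$ be a neighbourhood of $e$ in $G$ and let $R>0$. Then there are $n\geq1$ and a bounded, compactly supported Borel function $F\geq0$ on $G^n$ such that $\|F\|_2=1$ and
\begin{enumerate}
\item[(a)] if $F(r_1,\dots,r_n)\neq0$, then $r_ir_{i+1}\cdots r_j\in O$ for all $i\leq j$;
\item[(b)] the functions $F_k:=\int_GF\,dr_k$ on $G^{n-1}$ satisfy $\sum_{k=1}^n\|F_k\|_2^2\geq R$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a neighbourhood $O'$ of $e$ with $O'O'\subset O$. By the Gleason-Yamabe theorem (see \cite{tao}), there are an open subgroup $G'$ of $G$ and a compact normal subgroup $K\subset O'$ of $G'$ such that $G'/K$ is a Lie group. Shrinking $G'$, we may assume that $G'/K$ is connected, say of dimension $d\geq0$. Give it a left-invariant Riemannian metric. For $s\in G'$ let $\ell(s)$ be the distance from $sK$ to the identity, and let $B_t$ be the compact set $\{s\in G':\ell(s)\leq t\}$. Then $\ell(st)\leq\ell(s)+\ell(t)$, $\ell(s^{-1})=\ell(s)$, and $|B_t|/t^d$ has a finite positive limit as $t\to0$. There is $\eta\in(0,1/2]$ such that $B_{2\eta}\subset O'K\subset O$. Since the adjoint representation is bounded on compact sets, there is $\kappa\geq1$ such that
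\begin{equation}\label{conj}
\ell(v^{-1}sv)\leq\kappa\ell(s)\ \text{ for $v\in B_1$ and $s\in G'$.}
\end{equation}
Let $N=2^{d+2}$, let $m$ be a large integer, and put
\[
\epsilon=\frac{\eta}{4\kappa Nm},\qquad V=B_\epsilon,\qquad W'=B_{2\kappa\epsilon},\qquad W=B_{4\kappa\epsilon}.
\]
For large $m$ we have $|W'|\geq2^{-d-1}|W|$ and $2^m|V|\geq R$, because $|V|$ is of order $m^{-d}$. We fix such an $m$.

A \emph{block} of level $0$ is a single integer, and a block of level $i\geq1$ is an interval made up of $N$ consecutive blocks of level $i-1$ followed by one more integer. Let $\{1,\dots,n\}$ be a block of level $m$; from now on a block means one of those occurring in its construction. Each $k\leq n$ is the last element of exactly one block $I(k)$. For an interval $I$, write $r_I$ for the product of the $r_i$, $i\in I$, in increasing order. Let $E$ be the set of $r\in(G')^n$ such that $r_I\in V$ for the blocks of level $0$ and $r_I\in W$ for all other blocks.

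The map $r\mapsto(r_{I(1)},\dots,r_{I(n)})$ multiplies each $r_k$ on the left by a continuous function of $r_1,\dots,r_{k-1}$. It is therefore a measure-preserving homeomorphism of $(G')^n$, and it carries $E$ onto a product of copies of $V$ and $W$. So $E$ is compact and $|E|>0$, and for the normalised measure on $E$ the products over the different blocks are independent and uniformly distributed. We take $F=|E|^{-1/2}\chi_E$.

Each interval $\{1,\dots,j\}$ is a disjoint union of at most $Nm$ blocks, so for $r\in E$ we have $\ell(r_1\cdots r_j)\leq Nm\cdot4\kappa\epsilon=\eta$. Hence $\ell(r_I)\leq2\eta\leq1$ for every interval $I$, and (a) follows.

For (b), let $\{k\}$ be one of the $N^m$ blocks of level $0$. It lies in exactly $m$ blocks of positive level. Let $E'$ be the set of $r\in E$ for which the products over these $m$ blocks all lie in $W'$; by independence, $|E'|\geq2^{-(d+1)m}|E|$. Take $r\in E'$, and replace $r_k$ by an arbitrary $r'\in V$. This affects only the blocks containing $k$. For such a block $I$ of positive level, the product $r_I=ur_kv$ becomes $r_Iv^{-1}(r_k^{-1}r')v$, which lies in $W$ by (\ref{conj}). So the new point is still in $E$, and $\int\chi_E\,dr_k\geq|V|$ at every point of $E'$. Thus
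\[
\|F_k\|_2^2=\frac1{|E|}\int_E\Big(\int_G\chi_E\,dr_k\Big)\,dr\geq2^{-(d+1)m}|V|.
\]
Adding these $N^m$ inequalities gives $\sum_k\|F_k\|_2^2\geq2^m|V|\geq R$.
\end{proof}

We abbreviate ``unital completely positive'' to \emph{ucp}. Suppose that $\Phi:B(\HH)\to B(\HH')$ is ucp, but not necessarily normal, and that $L$ is a Hilbert space. Applying $\Phi$ to matrix entries gives a ucp map $\Phi\otimes\id:B(\HH\otimes L)\to B(\HH'\otimes L)$. It is characterised by
\begin{equation}\label{slice}
(\id\otimes\,\omega_h)\circ(\Phi\otimes\id)=\Phi\circ(\id\otimes\,\omega_h)\ \text{ for $h\in L$,}
\end{equation}
where $\omega_h$ is the vector functional. It follows that this amplification is associative and respects composition, and that $\Phi\otimes\id$ is a bimodule map over $1\otimes B(L)$. If $L=L^2(G^k)$ and $x$ is multiplication by a bounded norm-continuous function $G^k\to B(\HH)$, then the slices of $x$ are norm-convergent integrals, so $(\Phi\otimes\id)(x)$ is obtained by applying $\Phi$ pointwise.

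If $\alpha$ is an action of $G$ on a $C^*$-algebra $C$ and $\sigma$ is a representation of $C$ on $\HH$, we write $\tilde\sigma(c)$ for multiplication by $t\mapsto\sigma(\alpha_t^{-1}(c))$ on $\HH\otimes L^2(G)$. Thus $(\tilde\sigma,1\otimes\lambda)$ is the regular representation induced from $\sigma$.

\begin{prop}\label{correct}
Let $\alpha$ be an action of $G$ on a unital $C^*$-algebra $C$, let $S$ be an $\alpha$-invariant subspace of $C$, and let $(\sigma,U)$ be a covariant representation on $\HH$. Suppose that $\Psi:B(\HH)\to B(\HH\otimes L^2(G))$ is a ucp map such that $\Psi(\sigma(b))=\tilde\sigma(b)$ for $b\in S$ and $\Psi(U_g)=1\otimes\lambda_g$ for $g\in G$. Put
\[
T(b):=\Psi(\sigma(b^*b))-\tilde\sigma(b^*b).
\]
Then there is a ucp map $\Theta:B(\HH)\to B(\HH)$ such that
\[
\Theta(\sigma(b))=\sigma(b)\ \text{ and }\ (\Theta\otimes\id)(T(b))=0\ \text{ for all $b\in S$.}
\]
\end{prop}

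\begin{proof}
For $b\in S$, the Schwarz inequality gives $0\leq T(b)\leq\|b\|^2$. The unitaries $U_g$ are in the multiplicative domain of $\Psi$, so
\begin{equation}\label{equiv}
T(\alpha_g^{-1}(b))=(1\otimes\lambda_g)^*T(b)(1\otimes\lambda_g).
\end{equation}
Define ucp maps $\Psi_k:B(\HH)\to B(\HH\otimes L^2(G^k))$ by $\Psi_0=\id$ and $\Psi_k=(\Psi\otimes\id)\circ\Psi_{k-1}$. We call the variable created at the $k$th step $r_k$, and keep track of tensor factors by the names of their variables. By induction,
\begin{equation}\label{iterate}
\Psi_k(\sigma(b))\ \text{ is multiplication by }\ \sigma(\alpha^{-1}_{r_1\cdots r_k}(b))\ \text{ for $b\in S$.}
\end{equation}

Fix $O$ and $R$, take $n$ and $F$ from Lemma~\ref{words}, and put $Z=\sum_k\|F_k\|_2^2$. For a given $k$ we write a point of $G^n$ as $(p,r_k,y)$, where $p=(r_1,\dots,r_{k-1})$ and $y=(r_{k+1},\dots,r_n)$, and we put $\bar p=r_1\cdots r_{k-1}$. We regard $\Psi_{n-k}$ as creating the variables $y$. Define a ucp map on $B(\HH)$ by
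\[
\Theta_{O,R}(x)=\frac1Z\sum_{k=1}^n(\id\otimes\,\omega_{F_k})\big(\Psi_{n-k}(x)\otimes1\big),
\]
where $1$ acts in the variables $p$. By (\ref{iterate}) and Lemma~\ref{words}(a),
\begin{equation}\label{near}
\|\Theta_{O,R}(\sigma(b))-\sigma(b)\|\leq\sup_{g\in O}\|\alpha_g^{-1}(b)-b\|\ \text{ for $b\in S$.}
\end{equation}
For $h\in C_c(G)$ let $\gamma_O(h)=\sup_{s\in O}\|\Delta(s)^{-1}h(\cdot\,s^{-1})-h\|_2$, which tends to $0$ as $O$ shrinks. We claim that
\begin{equation}\label{claim}
\big\|\Theta_{O,R}\big((\id\otimes\,\omega_h)(T(b))\big)\big\|^{1/2}\leq\|b\|\big(R^{-1/2}\|h\|_1+\gamma_O(h)\big)
\end{equation}
for all $b\in S$.

To prove this, consider the operators $X_k(b):=(\Psi_{n-k}\otimes\id)(T(b))$. They act on $\HH$-valued functions of $(r_k,y)$, and satisfy $0\leq X_k(b)\leq\|b\|^2$. Put $x_k=\Psi_k(\sigma(b))$ and $z_k=(\Psi_{n-k}\otimes\id)(x_k^*x_k)$. Then
\[
z_{k-1}-z_k=(\Psi_{n-k}\otimes\id)\big((\Psi\otimes\id)(x_{k-1}^*x_{k-1})-x_k^*x_k\big),
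\]
which by (\ref{iterate}) is multiplication by the norm-continuous function $p\mapsto X_k(\alpha_{\bar p}^{-1}(b))$. The sum of these $n$ operators is $z_0-z_n\leq\|b\|^2$. We apply this with $\alpha_g^{-1}(b)$ in place of $b$, and evaluate at $\xi\otimes F$ for a unit vector $\xi\in\HH$. In view of (\ref{equiv}), we get
\begin{equation}\label{telescope}
\sum_{k=1}^n\int_{G^{k-1}}\big\|X_k(b)^{1/2}\big(\xi\otimes\lambda_{g\bar p}F(p,\cdot,\cdot)\big)\big\|^2\,dp\leq\|b\|^2
\end{equation}
for every $g\in G$, where in the $k$th term $\lambda$ acts in the variable $r_k$.

Define a seminorm $\nu$ on the Hilbert space $\bigoplus_{k=1}^nL^2(G^n)$ by
\[
\nu(\zeta)^2=\sum_{k=1}^n\int_{G^{k-1}}\big\|X_k(b)^{1/2}\big(\xi\otimes\zeta_k(p,\cdot,\cdot)\big)\big\|^2\,dp,
\]
and note that $\nu(\zeta)\leq\|b\|\,\|\zeta\|$. If $\zeta^g_k(p,r,y):=F(p,\bar p^{-1}g^{-1}r,y)$, then (\ref{telescope}) says that $\nu(\zeta^g)\leq\|b\|$. So the vector $\zeta:=\int h(g)\zeta^g\,dg$ satisfies $\nu(\zeta)\leq\|b\|\,\|h\|_1$. Now $\zeta_k(p,\cdot,y)=h*f$, where $f(r)=F(p,\bar p^{-1}r,y)$. This function $f$ is nonnegative, has integral $F_k(p,y)$, and vanishes outside $O$ by Lemma~\ref{words}(a). Since
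\[
h*f=\int_Gf(s)\Delta(s)^{-1}h(\cdot\,s^{-1})\,ds,
\]
we have $\|h*f-F_k(p,y)h\|_2\leq\gamma_O(h)F_k(p,y)$. Thus the vector $\zeta'$ given by $\zeta'_k(p,r,y)=F_k(p,y)h(r)$ satisfies $\|\zeta-\zeta'\|\leq\gamma_O(h)Z^{1/2}$, and
\[
\nu(\zeta')\leq\|b\|\big(\|h\|_1+\gamma_O(h)Z^{1/2}\big).
\]
On the other hand, (\ref{slice}) gives
\[
\nu(\zeta')^2=Z\,\big\langle\Theta_{O,R}\big((\id\otimes\,\omega_h)(T(b))\big)\xi,\xi\big\rangle.
\]
Since $Z\geq R$ and $\xi$ was arbitrary, this proves (\ref{claim}).

The set of ucp maps on $B(\HH)$ is compact in the point-ultraweak topology, so the net $(\Theta_{O,R})$ has a cluster point $\Theta$ as $O$ shrinks and $R\to\infty$. By (\ref{near}), $\Theta$ fixes $\sigma(S)$. By (\ref{claim}) and (\ref{slice}), the quadratic form of the positive operator $(\Theta\otimes\id)(T(b))$ vanishes at every $\xi\otimes h$ with $h\in C_c(G)$. These vectors span a dense subspace, so the operator is zero.
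\end{proof}

\begin{rmk}
The point of the blocks in Lemma~\ref{words} is that each initial interval is a union of few of them, while each index lies in few of them. This device is familiar from the Rademacher-Menshov theorem and from the tree counters used in differential privacy \cite{dnpr}.
\end{rmk}

\section{$C^*$-envelopes and coactions}\label{sec-main}

Before stating our main theorem we fix our conventions. We write $[\,\cdot\,]$ for closed linear span and $\K$ for the compact operators on $L^2(G)$. All tensor products are spatial.

An \emph{operator algebra} is a closed subalgebra $\A$ of a $C^*$-algebra $D$. Suppose that $\A$ generates $D$. An ideal of $D$ is a \emph{boundary ideal} if the quotient map is completely isometric on $\A$. There is a largest one, the \emph{Shilov ideal}. The quotient by it is $\Ce(\A)$, and completely isometric isomorphisms of operator algebras extend to their $C^*$-envelopes (\cite{ham}; see \cite[\S4.3]{blm} for the nonunital case). Thus $D$ is the $C^*$-envelope of $\A$ if and only if it has no nonzero boundary ideals. We also need a theorem of Dritschel and McCullough \cite{dm}: if $\A$ contains the identity of $D$, then there is a unital representation $\pi$ of $D$ which is completely isometric on $\A$ and has the \emph{unique extension property}, meaning that $\pi$ is the only ucp extension of $\pi|_\A$.

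For coactions we follow \cite[Appendix~A]{ekqr}. A \emph{coaction} of $G$ on $D$ is an injective nondegenerate homomorphism $\delta:D\to M(D\otimes C^*(G))$ which satisfies $(\delta\otimes\id)\circ\delta=(\id\otimes\,\delta_G)\circ\delta$ and for which
\begin{equation}\label{inv}
[\delta(Z)(1\otimes C^*(G))]=Z\otimes C^*(G)=[(1\otimes C^*(G))\delta(Z)]
\end{equation}
holds with $Z=D$. A closed subspace $Z$ of $D$ is \emph{invariant} if it satisfies (\ref{inv}). We put $j=(\id\otimes\lambda)\circ\delta$ and $j_G=1\otimes M$, and call $\delta$ \emph{normal} if $j$ is injective. For an invariant subspace $Z$ and a closed subgroup $H$, we define $Z\times_{\delta,r}(G/H)\subset M(D\otimes\K)$ by (\ref{defcp}). When $H$ is trivial we write $Z\times_\delta G$.

The dual action $\widehat\delta$ on $D\times_\delta G$ fixes $j(D)$, and $\widehat\delta_t(j_G(f))=j_G(f(\cdot\,t))$. Every nondegenerate representation of $D\times_\delta G$ is the integrated form $\pi\times\mu$ of a pair which is covariant, in the sense that
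\begin{equation}\label{cov}
(\pi\otimes\id)(\delta(d))=(\mu\otimes\id)(w_G)(\pi(d)\otimes1)(\mu\otimes\id)(w_G)^*,
\end{equation}
where $w_G\in M(C_0(G)\otimes C^*(G))$ is the canonical map of $G$ into $M(C^*(G))$. The following lemma and its proof are adapted from \cite[Lemma~3.18]{mrw}.

\begin{lem}\label{commute}
If $Z$ is invariant and $Q=j_G(C_0(G/H))$, then $[j(Z)Q]=[Qj(Z)]$.
\end{lem}

\begin{proof}
We work in $M(D\otimes\K\otimes\K)$. Let $P'=(j\otimes\lambda)(\delta(Z))$, and let $Q'$ consist of the multiplications by the functions $(t,r)\mapsto f(r^{-1}tH)$ for $f\in C_0(G/H)$. These commute with every $\lambda_s\otimes\lambda_s$, so by the coaction identity they commute with $P'$. Write $\K_3=1\otimes1\otimes\K$. From (\ref{inv}) we get $[\K_3P']=[j(Z)]\otimes\K=[P'\K_3]$. Since $(tH,r)\mapsto(r^{-1}tH,r)$ is a homeomorphism, we also have $[\K_3Q']=Q\otimes\K=[Q'\K_3]$. Hence
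\[
[j(Z)Q]\otimes\K=[\K_3P'Q'\K_3]=[\K_3Q'P'\K_3]=[Qj(Z)]\otimes\K.\qedhere
\]
\end{proof}

In particular, if $\A$ is an invariant subalgebra which generates $D$, then $\A\times_{\delta,r}(G/H)$ is an operator algebra which generates the $C^*$-algebra $D\times_{\delta,r}(G/H)$. We can now state the main theorem.

\begin{thm}\label{main}
Let $\delta$ be a normal coaction of a locally compact group $G$ on a $C^*$-algebra $D$. Let $\A$ be an invariant closed subalgebra which generates $D$, and let $q:D\to\Ce(\A)$ be the quotient map. Then there is a normal coaction $\delta^{\mathrm e}$ of $G$ on $\Ce(\A)$ such that $\delta^{\mathrm e}\circ q=(q\otimes\id)\circ\delta$. For every closed subgroup $H$ of $G$, the map $q\otimes\id$ is completely isometric on $\A\times_{\delta,r}(G/H)$ and induces an isomorphism
\[
\Ce\big(\A\times_{\delta,r}(G/H)\big)\cong\Ce(\A)\times_{\delta^{\mathrm e},r}(G/H).
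\]
\end{thm}

Our strategy is to realise the stabilisation of $\A\times_{\delta,r}(G/H)$ as a reduced crossed product by an action. Two simple observations will let us move between these algebras.

\begin{lem}\label{tensor}
Let $\B$ be a closed subalgebra which generates a $C^*$-algebra $C$.
\begin{enumerate}
\item[(a)] If $C$ is the $C^*$-envelope of $\B$ and $X$ is a locally compact space, then $C_0(X)\otimes C$ is the $C^*$-envelope of $C_0(X)\otimes\B$.
\item[(b)] If $C\otimes\K$ is the $C^*$-envelope of $\B\otimes\K$, then $C$ is the $C^*$-envelope of $\B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The primitive ideal space of $C_0(X)\otimes C$ is a product, so a nonzero ideal $J$ contains $f\otimes I$ for some $f$ of norm one and some nonzero ideal $I$ of $C$. If $J$ were a boundary ideal, then for $b\in M_n(\B)$ and $c\in M_n(I)$ we would have $\|b\|=\|f\otimes b\|\leq\|f\otimes(b+c)\|=\|b+c\|$, and $I$ would be a boundary ideal too.

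(b) If $I$ is a boundary ideal for $\B$, then $I\otimes\K$ is one for $\B\otimes\K$.
\end{proof}

An \emph{action} of $G$ on an operator algebra $\B$ is a point-norm continuous action by completely isometric automorphisms. It extends to an action on $\Ce(\B)$, and $\B\times_{\alpha,r}G$ is the closure of $C_c(G,\B)$ in $\Ce(\B)\times_{\alpha,r}G$ \cite{kr}. Since $\B\times_{\alpha,r}G=[\B\,C_r^*(G)]=[C_r^*(G)\B]$, it generates that $C^*$-algebra. The main step towards Theorem~\ref{main} is the following.

\begin{thm}\label{actions}
Let $\alpha$ be an action of a locally compact group $G$ on an operator algebra $\B$. Then $\Ce(\B)\times_{\alpha,r}G$ is the $C^*$-envelope of $\B\times_{\alpha,r}G$.
\end{thm}

\begin{proof}
Write $C=\Ce(\B)$ and $\A=\B\times_{\alpha,r}G$, and let $J\subset C\times_{\alpha,r}G$ be a boundary ideal for $\A$. We have to prove that $J=0$.

Adjoin a new identity to $C$ to get $C^1$, and put
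\[
\B^1=\B+\mathbb C1,\qquad D^1=C^1\times_{\alpha,r}G,\qquad \A^1=\A+C_r^*(G).
\]
There is a homomorphism $\varepsilon:D^1\to C_r^*(G)$ which fixes $C_r^*(G)$ and vanishes on $C\times_{\alpha,r}G$. So $\A^1$ is a closed subalgebra in which $\A$ is an ideal. Let $q:D^1\to D^1/J$ be the quotient map. Since $\varepsilon$ factors through $q$, the map $q$ is injective on $\A^1$.

We first show that $q$ is completely isometric on $\A^1$, by a variant of Meyer's unitisation argument \cite{mey}. If $d$ is an element of a $C^*$-algebra with $\|d\|<1$, then
\[
\phi_d(x)=(1-dd^*)^{-1/2}(x-d)(1-d^*x)^{-1}(1-d^*d)^{1/2}
\]
defines a bijection of the open unit ball with inverse $\phi_{-d}$ \cite{har}. Suppose that $x\in M_n(\A^1)$ and $\|q(x)\|<1$. Then $d:=\varepsilon(x)$ has norm less than one, and $x-d\in M_n(\A)$. Expanding in power series shows that $\phi_{q(d)}(q(x))$ belongs to the closed ideal $q(M_n(\A))$ of $q(M_n(\A^1))$. It therefore equals $q(z)$ for some $z\in M_n(\A)$, and $\|z\|<1$ because $J$ is a boundary ideal. Now $\phi_{-d}(z)$ lies in $M_n(\A^1)$ and has the same image as $x$ under $q$. So $x=\phi_{-d}(z)$, and $\|x\|<1$, as required.

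Let $\Pi=\sigma\times U$ be a nondegenerate representation of $D^1$ on $\HH$ with kernel $J$. The unital algebra $\mathcal M=\{m\in M(D^1):m\A^1\subset\A^1\}$ contains the canonical copies of $\B^1$, $G$ and $C_r^*(G)$. An approximate identity $(e_i)$ for $C_r^*(G)$ lies in $\A^1$ and is an approximate identity for $D^1$. So for $m\in\mathcal M$ we have
\[
\|m\|=\sup_i\|me_i\|=\sup_i\|\Pi(me_i)\|\leq\|\Pi(m)\|,
\]
and similarly for matrices. Thus $\Pi$ is completely isometric on $\mathcal M$. By Arveson's extension theorem, there is a ucp map $\Psi:B(\HH)\to B(\HH\otimes L^2(G))$ such that $\Psi\circ\Pi=\tilde\sigma\times(1\otimes\lambda)$ on $\mathcal M$. We apply Proposition~\ref{correct} with $S=\B^1+(\B^1)^*$, and obtain a ucp map $\Theta$.

Next, choose a unital representation $\pi$ of $C^1$ which is completely isometric on $\B^1$ and has the unique extension property. It is faithful on $C$, because $C$ has no nonzero boundary ideals. Since $\sigma$ is completely isometric on $\B^1$, there is a ucp map $\Gamma:B(\HH)\to B(\HH_\pi)$ with $\Gamma\circ\sigma=\pi$ on $\B^1$. Then $\Gamma\circ\Theta\circ\sigma$ agrees with $\pi$ on $\B^1$, and hence on all of $C^1$. It follows that $((\Gamma\circ\Theta)\otimes\id)(\tilde\sigma(c))=\tilde\pi(c)$ for every $c\in C^1$. Since $\Theta\otimes\id$ annihilates each $T(b)$, the ucp map $\Phi:=((\Gamma\circ\Theta)\otimes\id)\circ\Psi$ satisfies
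\[
\Phi(\sigma(b))=\tilde\pi(b)\ \text{ and }\ \Phi(\sigma(b^*b))=\tilde\pi(b)^*\tilde\pi(b)\ \text{ for $b\in S$.}
\]
The space $S$ is self-adjoint and generates $C^1$, so $\sigma(C^1)$ lies in the multiplicative domain of $\Phi$, and $\Phi\circ\sigma=\tilde\pi$. For $c\in C^1$ and $h\in C_c(G)$ we therefore have
\[
\Phi(\sigma(c)U(h))=\tilde\pi(c)\Phi(U(h))=\tilde\pi(c)(1\otimes\lambda(h)).
\]
Thus $\Phi\circ\Pi=\tilde\pi\times(1\otimes\lambda)$ on $D^1$. The left-hand side vanishes on $J$, and the right-hand side is faithful on $C\times_{\alpha,r}G$. So $J=0$.
\end{proof}

The computation in the next proof is a form of Katayama duality; compare \cite{ekr} and \cite[\S3]{bbd}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\B=\A\times_\delta G$, and let $I$ be its Shilov ideal in $D\times_\delta G$. The dual action preserves $\B$, so it preserves $I$ and descends to $C:=(D\times_\delta G)/I$. Let $\pi\times\mu$ be any nondegenerate representation of $D\times_\delta G$ with kernel $I$, and extend it to multipliers. We claim that
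\begin{enumerate}
\item[(i)] $\pi\times\mu$ is completely isometric on $\A\times_{\delta,r}(G/H)$, and
\item[(ii)] $[\pi(D)\mu(C_0(G/H))]$ is the $C^*$-envelope of $[\pi(\A)\mu(C_0(G/H))]$.
\end{enumerate}
If $x\in\A\times_{\delta,r}(G/H)$, then $\|x\|=\sup\|xj_G(f)\|$, where $f$ runs through the unit ball of $C_0(G)$, and each $xj_G(f)$ lies in $\B$. The same is true for matrices, and this gives (i).

For (ii), let $\beta$ be the action of $G$ on $C_0(G/H)\otimes C$ given by left translation on the first factor and $\widehat\delta$ on the second. By Lemma~\ref{tensor}(a) and Theorem~\ref{actions},
\begin{equation}\label{double}
(C_0(G/H)\otimes C)\times_{\beta,r}G=\Ce\big((C_0(G/H)\otimes\B)\times_{\beta,r}G\big).
\end{equation}
Define a representation $\tau$ of $C_0(G/H)\otimes C$ by $\tau(k\otimes c)=k(eH)(\pi\times\mu)(c)$. The representations $\tau\circ\beta_t$ separate points, so the regular representation induced from $\tau$ is faithful on the reduced crossed product. We use its right-handed form, in which $x$ acts as multiplication by $t\mapsto\tau(\beta_t(x))$ and $G$ acts by $1\otimes\rho$. For $d\in D$, $f\in C_0(G)$ and $k\in C_0(G/H)$, it sends $j(d)$ to $\pi(d)\otimes1$, and it sends $k\otimes j_G(f)$ to the image under $\mu\otimes M$ of the function
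\[
(s,t)\mapsto k(t^{-1}H)f(st).
\]

We now conjugate by the unitary $w=(\mu\otimes\lambda)(w_G)$. This fixes $1\otimes\rho$, and by (\ref{cov}) it takes $\pi(d)\otimes1$ to $(\pi\otimes\id)(j(d))$. On functions of $(s,t)$ it replaces $t$ by $s^{-1}t$, so the function above becomes
\[
(s,t)\mapsto k(t^{-1}sH)f(t).
\]
These functions span a dense subspace of $C_0((G/H)\times G)$, and we have $[M(C_0(G))\rho(C^*(G))]=\K$. So the images of the two crossed products in (\ref{double}) are the spaces
\[
\big[(\pi\otimes\id)(j(Z))\big(\mu(C_0(G/H))\otimes\K\big)\big]=[\pi(Z)\mu(C_0(G/H))]\otimes\K
\]
for $Z=D$ and $Z=\A$, where the equality follows from (\ref{inv}). Lemma~\ref{tensor}(b) now gives (ii).

First take $H=G$. Since $j$ is injective, (i) says that $\pi$ is completely isometric on $\A$, and then (ii) says that $\ker\pi=\ker q$. So we can identify $q$ with $\pi$. By (\ref{cov}), the formula $\delta^{\mathrm e}(\pi(d))=(\pi\otimes\id)(\delta(d))$ gives a well-defined injective homomorphism. It inherits the coaction identity and (\ref{inv}) from $\delta$, and it is normal because $(\id\otimes\lambda)(\delta^{\mathrm e}(x))=w(x\otimes1)w^*$.

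Finally, consider the representation $\pi\otimes\id$ of $D\times_\delta G$, which is the integrated form of $((\pi\otimes\id)\circ j,1\otimes M)$. The calculation above shows that $w^*(\pi\otimes\id)(x)w$ is multiplication by $t\mapsto(\pi\times\mu)(\widehat\delta_t(x))$. Since $I$ is $\widehat\delta$-invariant, this representation also has kernel $I$. So (i) and (ii) hold with $\pi\otimes\id$ in place of $\pi\times\mu$. For this representation the $C^*$-algebra in (ii) is $\Ce(\A)\times_{\delta^{\mathrm e},r}(G/H)$, and the theorem follows.
\end{proof}

\begin{rmks}
(a) A normal coaction which is given on $\A$ alone, as in \cite{bbd}, is covered by Theorem~\ref{main}. We identify $\A$ with $j(\A)$ and take for $D$ the $C^*$-algebra which $j(\A)$ generates. The unitary $(j_G\otimes\id)(w_G)$ implements a normal coaction on $D$ extending the given one.

(b) Coactions of amenable groups are normal. For every other group, Theorem~\ref{main} fails without normality. Indeed, suppose that $\lambda$ is not faithful on $C^*(G)$. Give $D=C^*(G)\oplus M_2(C_r^*(G))$ its canonical coaction $\delta$, and let
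\[
\A=\Big\{a\oplus\begin{pmatrix}\lambda(a)&x\\0&y\end{pmatrix}:a\in C^*(G),\ x,y\in C_r^*(G)\Big\}.
\]
This is an invariant subalgebra which generates $D$. The crossed products of $C^*(G)$ and $C_r^*(G)$ are both canonically $\K$, so $\A\times_\delta G$ is the algebra of upper triangular matrices over $\K$. Its $C^*$-envelope is the simple algebra $M_2(\K)$. On the other hand, a boundary ideal of $D$ contains no nonzero element of $\A$. It therefore meets $M_2(C_r^*(G))$ trivially and does not contain $\ker\lambda\oplus0$. So $\Ce(\A)=Q\oplus M_2(C_r^*(G))$ with $Q\neq0$. If $\delta$ descends to $\Ce(\A)$ at all, then both summands are invariant, and the crossed product is not simple.

(c) The analogue of Theorem~\ref{actions} for full crossed products is false \cite{hk,dt2}.
\end{rmks}

\section{Crossed products of product systems}

To apply Theorem~\ref{main} to Cuntz-Pimsner algebras, we need to know that a crossed product of a tensor algebra is again a tensor algebra. For actions this is proved in \cite{kr2,par}.

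Let $P$ be a submonoid of a discrete group. A \emph{product system} $X$ over $P$ consists of nondegenerate correspondences $X_p$ over a $C^*$-algebra $A=X_e$, with an associative multiplication which extends the module actions and identifies $X_p\otimes_AX_{p'}$ with $X_{pp'}$. We regard the elements of $X$ as operators of left multiplication on the Fock module $\bigoplus_pX_p$. They generate a $C^*$-algebra $\T_X$, and their closed span is the \emph{tensor algebra} $\T_X^+$. We put $\OO_X=\Ce(\T_X^+)$. This is Sehnem's reduced covariance algebra \cite{seh}, and when $P=\mathbb N$ it is the Cuntz-Pimsner algebra of $X_1$ as defined by Katsura \cite{kk}.

By a \emph{normal coaction on $X$} we mean a coaction on $\T_X$ which leaves each $X_p$ invariant and is normal on $A$. When $P=\mathbb N$, the universal property of $\T_X$ shows that every correspondence coaction in the sense of \cite{kqr} which is normal on $A$ gives one.

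\begin{thm}\label{ps}
Let $\delta$ be a normal coaction of a locally compact group $G$ on a product system $X$, and let $H$ be a closed subgroup of $G$. Then the spaces $Y_p=X_p\times_{\delta,r}(G/H)$ form a product system $Y$, the coaction $\delta$ descends to a normal coaction $\delta^{\mathrm e}$ on $\OO_X$, and
\[
\OO_Y\cong\OO_X\times_{\delta^{\mathrm e},r}(G/H).
\]
\end{thm}

\begin{proof}
Lemma~\ref{commute} gives $Y_p^*Y_p\subset Y_e$ and $[Y_pY_{p'}]=Y_{pp'}$, so $Y$ is a product system. Represent $A$ faithfully and nondegenerately on $\HH_e$, and put $\HH_p=X_p\otimes_A\HH_e$. Then $\T_X$ acts faithfully on $\HH=\bigoplus_p\HH_p$, and $M(\T_X\otimes\K)$ acts faithfully on $\HH\otimes L^2(G)$. Let $L=\HH_e\otimes L^2(G)$. By (\ref{inv}),
\[
[Y_pL]=[j(X_p)L]=\HH_p\otimes L^2(G).
\]
So $y\otimes\xi\mapsto y\xi$ is a unitary of $\big(\bigoplus_pY_p\big)\otimes_{Y_e}L$ onto $\HH\otimes L^2(G)$, and it intertwines the left multiplications by $Y$. The algebra $Y_e$ acts faithfully on $L$, because it lies in $M(A\otimes\K)$. Hence this unitary implements a completely isometric isomorphism
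\[
\T_Y^+\cong\T_X^+\times_{\delta,r}(G/H).
\]

Similarly, $x\otimes\xi\mapsto j(x)\xi$ identifies $j$ with the representation of $\T_X$ induced from the representation $j|_A$ of $A$ on $L$. The latter is faithful by hypothesis, so $\delta$ is normal on $\T_X$. The result now follows from Theorem~\ref{main}, applied to the invariant subalgebra $\T_X^+$.
\end{proof}

\section{Skew products and coverings of higher-rank graphs}

We finish by returning to coverings. Let $\Lambda$ be a topological $k$-graph \cite{yee}. We use the conventions of higher-rank graphs, which interchange the range and source maps of \cite{dpr}: the source map $s$ is a local homeomorphism, and $xy$ is defined when $s(x)=r(y)$. There is a product system $X$ over $\mathbb N^k$ in which $X_p$ is the completion of $C_c(\Lambda^p)$ for the $C_0(\Lambda^0)$-valued inner product $\langle\xi,\eta\rangle(v)=\sum_{s(x)=v}\overline{\xi(x)}\eta(x)$ \cite{clsv}. We put $C^*(\Lambda)=\OO_X$. This is the usual algebra for directed graphs and topological graphs \cite{kk}, and for finitely aligned $k$-graphs \cite{bbd}.

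Let $c:\Lambda\to G$ be a continuous functor and let $H$ be a closed subgroup of $G$. The \emph{relative skew product} $\Lambda\times_c(G/H)$ is the space $\Lambda\times(G/H)$, with the degree inherited from $\Lambda$ and
\begin{gather*}
s(x,tH)=(s(x),tH),\qquad r(x,tH)=(r(x),c(x)tH),\\
(x,c(y)tH)(y,tH)=(xy,tH).
\end{gather*}

\begin{thm}\label{skew}
Let $c$ be a continuous functor from a topological $k$-graph $\Lambda$ to a locally compact group $G$. Then there is a normal coaction $\delta_c$ of $G$ on $C^*(\Lambda)$ such that, for every closed subgroup $H$,
\[
C^*(\Lambda\times_c(G/H))\cong C^*(\Lambda)\times_{\delta_c,r}(G/H).
\]
\end{thm}

\begin{proof}
Inducing the representation of $C_0(\Lambda^0)$ on $\ell^2(\Lambda^0)$ gives a faithful representation of $\T_X$ on $\ell^2(\Lambda)$. In it, $\xi\in C_c(\Lambda^p)$ acts by $\xi e_y=\sum_x\xi(x)e_{xy}$, where the sum is over $x\in\Lambda^p$ with $s(x)=r(y)$. Represent $C^*(G)$ faithfully and nondegenerately, let $u$ be the diagonal unitary $\bigoplus_{y\in\Lambda}c(y)$, and put $\delta(T)=u(T\otimes1)u^*$.

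For $z\in C^*(G)$, the operators $\delta(\xi)(1\otimes z)$ and $(1\otimes z)\delta(\xi)$ are the elements of $C_c(\Lambda^p,C^*(G))\subset X_p\otimes C^*(G)$ given by $x\mapsto\xi(x)c(x)z$ and $x\mapsto\xi(x)zc(x)$. A partition of unity shows that the functions of either kind span a subspace which is dense in the inductive limit topology, and hence in norm. So (\ref{inv}) holds for each $X_p$, and therefore for $\T_X$. The coaction identity holds because $\delta_G(c(x))=c(x)\otimes c(x)$. Since $\delta$ is trivial on $C_0(\Lambda^0)$, it is a normal coaction on $X$.

Now let $v=\bigoplus_y\lambda_{c(y)}$. For $f\in C_c(G/H)$ and $\eta\in L^2(G)$ we have
\[
v^*j(\xi)j_G(f)v(e_y\otimes\eta)=\sum_x\xi(x)\,e_{xy}\otimes f(c(y)\,\cdot\,)\eta.
\]
This is also the formula for $\xi\otimes f\in C_c(\Lambda^p\times(G/H))$ in the Fock representation of the skew product, when that is induced from the faithful representation of $C_0(\Lambda^0\times(G/H))$ on $\ell^2(\Lambda^0)\otimes L^2(G)$. So the product system $Y$ of Theorem~\ref{ps} is isomorphic to that of $\Lambda\times_c(G/H)$, and we can take $\delta_c=\delta^{\mathrm e}$.
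\end{proof}

\begin{cor}\label{cover}
Let $p:\Omega\to\Lambda$ be a connected covering of $k$-graphs, and let $v\in\Omega^0$. Then there is a normal coaction $\delta$ of $\pi_1(\Lambda,p(v))$ on $C^*(\Lambda)$ such that
\[
C^*(\Omega)\cong C^*(\Lambda)\times_{\delta,r}\big(\pi_1(\Lambda,p(v))/p_*\pi_1(\Omega,v)\big).
\]
\end{cor}

\begin{proof}
Put $G=\pi_1(\Lambda,p(v))$ and $H=p_*\pi_1(\Omega,v)$. By \cite{pqr}, there is a functor $c:\Lambda\to G$ such that $\Omega\cong\Lambda\times_c(G/H)$. Now apply Theorem~\ref{skew}.
\end{proof}

The $k$-graphs in Corollary~\ref{cover} may have sources, and need not be row-finite or finitely aligned. For $k=1$ it is \cite[Theorem~3.2]{dpr}.

\end{document}
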